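\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}\newtheorem{definition}{Definition}
\DeclareMathOperator{\iso}{iso}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\AND}{\mathrm{AND}}
\newcommand{\OR}{\mathrm{OR}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Exact quantum algorithms have linear advantage\\ unless an input can be isolated}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Up to isomorphism, $\AND_n$ is known to be the only $n$-bit Boolean function on which an exact quantum algorithm cannot save a query. How many queries can be saved on the other functions was understood only for special families. We determine this number for every total Boolean function, up to a factor $O(\log^4 n)$. It is given by the {\em isolation degree}: the least degree of a polynomial that, in absolute value, is larger at one input than at all other inputs with the same function value together. We also prove that a constant fraction of the queries can be saved if and only if the isolation degree is linear in $n$. This yields explicit criteria for symmetric, monotone and read-once functions. It also shows that every linear saving of a zero-error quantum algorithm implies a linear saving of an exact one.
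\end{abstract}

\section{Introduction}

The {\em quantum query complexity} of a Boolean function is the number of times that a quantum algorithm must access the input bits in order to evaluate it (see \cite{BdW02}). If a small error probability is tolerated, there is a general theory. The adversary bound gives the complexity up to a constant factor \cite{Rei11}, and van Dam's algorithm \cite{vD98} evaluates every $n$-bit function with $n/2+O(\sqrt n)$ queries. Hence nearly half of the $n$ queries can always be saved.

For the {\em exact quantum query complexity} $Q_E(f)$, where no error is allowed, this is false: $Q_E(\AND_n)=n$ \cite{BBC01}. The known exact algorithms rely on special structure. They cover symmetric families such as the exact-weight, threshold and modular functions \cite{AIS13,AIN17,YY25}, and certain bent functions \cite{MM20}. Iterated and pointer functions give superlinear speed-ups \cite{Amb13,ABB17}, which recently became nearly quadratic even against randomized algorithms \cite{CKM26,Ye26}. In the other direction, every non-constant symmetric function needs at least $\lceil n/2\rceil$ queries \cite{YHLZ26,XXZW26}.

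The closest earlier result on arbitrary functions is due to Ambainis, Gruska and Zheng \cite{AGZ14}. Extending work of Montanaro, Jozsa and Mitchison \cite{MJM15} on small $n$, they proved that $Q_E(f)=n$ only if $f$ is isomorphic to $\AND_n$. This guarantees a saving of one query. It leaves open how large the {\em saving} $n-Q_E(f)$ is, and which functions allow a saving proportional to $n$. To our knowledge the latter question was open even for the balanced two-level AND-OR tree and for graph connectivity. Estimates of $Q_E(f)$ up to a constant factor cannot answer it.

We answer both questions, the first up to a polylogarithmic factor. Write $y\sim x$ if $f(y)=f(x)$. A real polynomial $g$ {\em isolates} the input $x$ if
\begin{equation}\label{eq:iso}
|g(x)|>\sum_{y\sim x,\ y\ne x}|g(y)|.
\end{equation}
The {\em isolation degree} $\iso(f)$ is the least degree of a polynomial that isolates some input. It is $0$ exactly when $f$ is isomorphic to $\AND_n$.

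\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ such that for all $n\ge2$ and all $f:\{0,1\}^n\to\{0,1\}$,
\[
\frac{c\cdot\iso(f)}{\log^4 n}\ \le\ n-Q_E(f)\ \le\ \iso(f).
\]
Moreover, if $\iso(f)=\delta n>0$, then $n-Q_E(f)\ge c\,\delta^2 n/\log^3(2/\delta)$.
\end{theorem}

Thus a sequence of functions has $Q_E(f)=n-o(n)$ if and only if $\iso(f)=o(n)$, and it has saving $\Omega(n)$ if and only if $\iso(f)=\Omega(n)$. In particular, a linear saving exists whenever the certificate complexity, the degree or the zero-error quantum query complexity is at most $(1-\Omega(1))n$.

The upper bound on the saving is a short application of the polynomial method. The main work is to show that a good algorithm exists whenever no input can be isolated. We do this by refuting the dual of the semidefinite program of Barnum, Saks and Szegedy \cite{BSS03}. A dual solution is a chain of matrices whose eigenvalues may have very different magnitudes, so an algorithm with tiny error does not refute it. We show that the chain, suitably normalized, soon has no large negative eigenvalue and only few large positive ones. It can then be replaced by bounded matrices, and for these an exponentially small error is harmless.

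Section~2 fixes notation and proves the upper bound on the saving. Sections~3, 4 and 5 compute the isolation degree of symmetric, monotone and read-once functions, and state what Theorem~\ref{thm:main} gives for them. Section~6 proves Theorem~\ref{thm:main} and does not depend on these three sections. Section~7 concludes.

\section{Preliminaries}

\subsection{Boolean functions}

All Boolean functions are total and all logarithms are binary. We write $[n]=\{1,\dots,n\}$, and $|x|$ for the Hamming weight of $x$. The {\em class} of $x$ is $\{y:y\sim x\}$. Two functions are {\em isomorphic} if they differ by permuting variables, negating variables and possibly negating the output. Both $Q_E$ and $\iso$ are invariant under isomorphism.

A {\em certificate} for $x$ is a set of variables whose values in $x$ force the value of $f$. The certificate complexity $C(f)$ is the least $k$ such that every input has a certificate of size at most $k$. We use the estimate
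\begin{equation}\label{eq:binom}
\binom n{\le k}:=\sum_{j\le k}\binom nj\le (2n/k)^{2k}\qquad(1\le k\le n).
\end{equation}

\subsection{Exact query complexity models}

A quantum algorithm alternates fixed unitaries with queries $|i,z\rangle\mapsto(-1)^{x_i}|i,z\rangle$, where $0\le i\le n$ and $x_0=0$, and then measures. After $T$ queries its amplitudes are polynomials in $x$ of degree at most $T$ \cite{BBC01}. An {\em exact} algorithm always outputs $f(x)$. A {\em zero-error} algorithm is never wrong, but on each input it may decline to answer with probability at most $1/2$. The corresponding complexities satisfy $Q_0(f)\le Q_E(f)$.

The matrices below are real, with rows and columns indexed by $\{0,1\}^n$. Let $Z_i$ be the diagonal matrix with entries $(-1)^{x_i}$, so that $Z_0=I$, and let $Z_S=\prod_{i\in S}Z_i$. Let $F$ be diagonal with entries $(-1)^{f(x)}$. Let $\mathbf 1$ be the all-ones vector and $J=\mathbf 1\mathbf 1^{\mathsf T}$.

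\begin{lemma}[\cite{BSS03}; see also \cite{MJM15}]\label{lem:sdp}
Suppose that there are matrices $X_{t,i}\succeq0$, for $0\le t<T$ and $0\le i\le n$, with the following property. If $\rho_0=J$ and $\rho_{t+1}=\sum_iZ_iX_{t,i}Z_i$, then $\sum_iX_{t,i}=\rho_t$ for all $t<T$, and $\rho_T(x,y)=0$ whenever $x\not\sim y$. Then $Q_E(f)\le T$.
\end{lemma}

Here $\rho_t$ is the Gram matrix of the states after $t$ queries, and $X_{t,i}$ is the Gram matrix of the parts that query $x_i$ next.

\subsection{Multilinear polynomials}

Every real function on $\{0,1\}^n$ is represented by a unique multilinear polynomial, whose degree we denote by $\deg$. If $\deg h<n$, then $\sum_y(-1)^{|y|}h(y)=0$. The next lemma applies this fact to a bounded version of de Wolf's nondeterministic polynomials \cite{dW03}.

\begin{lemma}\label{lem:easy}
For every $f$,
\[
\iso(f)\ge n-\min\{Q_E(f),\deg(f),C(f)\}\qquad\text{and}\qquad 2\iso(f)+1\ge n-Q_0(f).
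\]
\end{lemma}
\begin{proof}
Let $g$ have degree $\iso(f)$ and isolate $x$, with $g(x)=1$. Suppose that $p(x)=1$, that $|p|\le1$ on the cube, and that $p$ vanishes outside the class of $x$. By \eqref{eq:iso}, $\sum_y(-1)^{|y|}p(y)g(y)\neq0$, so $\deg p+\deg g\ge n$. We may take for $p$ the indicator of the class of $x$, or the indicator of agreement with a certificate for $x$. We may also take $p(y)=\mathrm{Re}\ip{\psi_x}{\psi_y}$, where $\psi_y$ is the final state of an exact algorithm on input $y$. This gives the first inequality.

For a zero-error algorithm take $p(y)=\mathrm{Re}\ip{\psi_x}{E\psi_y}$, where $E$ projects onto the output $f(x)$. The only change is that now $p(x)\ge1/2$. At most one point $y_0\ne x$ of the class has $|g(y_0)|\ge1/2$. If it exists, multiply $g^2$ by a literal that is $1$ at $x$ and $0$ at $y_0$; otherwise keep $g^2$. The result is $1$ at $x$, and its absolute values on the rest of the class sum to less than $1/2$. The same argument gives $Q_0(f)+2\iso(f)+1\ge n$.
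\end{proof}

\subsection{Matrices}

We identify a subspace with its orthogonal projector. For symmetric $A$ we write $A=A^+-A^-$ for its decomposition into positive and negative parts, $|A|=A^++A^-$, and $\|A\|_1=\Tr|A|$. Put
\[
\varphi(u)=\frac u{1+u}\quad(u>-1),\qquad P(A)=\Tr\varphi(A^+),\qquad N(A)=\Tr\varphi(A^-),\qquad M(A)=\varphi(|A|).
\]
So $P(A)$ and $N(A)$ are soft counts of the large positive and the large negative eigenvalues, and $\Tr M(A)=P(A)+N(A)$. We need five standard facts (see \cite{Bha97}). In them $H$ is a projector and $R=I-H$.

\begin{enumerate}
\item[(M1)] If $-I\prec A\preceq B$, then $\varphi(A)\preceq\varphi(B)$.
\item[(M2)] If $A\succ-I$ and $\Phi=\varphi(A)$, then
\[
\varphi(HAH)=H\Phi H+H\Phi R\,(I-R\Phi R)^{-1}R\Phi H\ \succeq\ H\Phi H.
\]
This is the block inversion formula applied to $I-\Phi=(I+A)^{-1}$.
\item[(M3)] If $A,B\succeq0$, then $\Tr\varphi(A+B)\le\Tr\varphi(A)+\Tr\varphi(B)$ (Rotfel'd's inequality).
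\item[(M4)] If $A\preceq B$, then $P(A)\le P(B)$. By interlacing, $P(HAH)\le P(A)$, $\Tr(HAH)^-\le\Tr A^-$ and $N(A)\le N(HAH)+\operatorname{rank}R$.
\item[(M5)] By the Cauchy--Schwarz inequality, $\|A-HAH\|_1\le2\|RA\|_1\le2\sqrt{\Tr(R|A|)\,\|A\|_1}$.
\end{enumerate}

\section{Symmetric Boolean functions}

Suppose that $f(x)$ depends only on $|x|$. For $0\le t\le n$, let $W_t$ be the set of Hamming weights on which $f$ takes the same value as on weight $t$. Define
\[
\mu(f)=\min_{0\le t\le n}\big(\min\{t,n-t\}+|W_t|-1\big).
\]

\begin{theorem}\label{thm:sym}
If $f$ is symmetric, then $\mu(f)/17\le\iso(f)\le\mu(f)$.
\end{theorem}
\begin{proof}
Negating all variables if necessary, it suffices in both directions to consider an input $x$ of weight $t\le n/2$. The polynomial
\[
\prod_{i:\,x_i=1}y_i\prod_{j\in W_t\setminus\{t\}}(|y|-j)
\]
is non-zero at $x$ and vanishes on the rest of its class. This proves the upper bound.

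Now let $g$ of degree $d$ isolate $x$. If $d=0$, the class is $\{x\}$ and $\mu(f)=0$. Let $d\ge1$. Pair the $t$ ones of $x$ with distinct zeros. Swapping any subset of the pairs gives $2^t$ inputs in the class of $x$. If $d<t$, the alternating sum of $g$ over these inputs vanishes, contrary to \eqref{eq:iso}. Hence $t\le d$.

Fix the ones of $x$ and average $g$ over all permutations of the other $m=n-t$ variables. By symmetrization \cite{MP69} we obtain a univariate polynomial $q$ of degree at most $d$ with
\begin{equation}\label{eq:symm}
|q(0)|>\sum_{j\in W}\binom mj|q(j)|,\qquad\text{where } W=\{j\ge1:t+j\in W_t\}.
\end{equation}
Suppose that $|W|>15d$. Then $m>14d$, and $W$ contains points $j_0<\dots<j_d$ of the interval $[7d,m-7d]$. In the Lagrange formula for $q(0)$ with these nodes, the coefficient of $q(j_i)$ has absolute value at most
\[
\frac{m^d}{i!\,(d-i)!}\le\frac{(2m)^d}{d!}\le\Big(\frac{6m}d\Big)^d\le\Big(\frac m{7d}\Big)^{7d}\le\binom m{j_i}.
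\]
The third inequality uses $m/(7d)\ge2$. This contradicts \eqref{eq:symm}. Therefore $|W|\le15d$, and $\mu(f)\le t+|W_t|-1\le2t+|W|\le17d$.
\end{proof}

\begin{corollary}
For symmetric $f$ the saving lies between $\Omega(\mu(f)/\log^4n)$ and $\mu(f)$, and it is $\Omega(n)$ if and only if $\mu(f)=\Omega(n)$. A sequence of symmetric functions needs $n-o(n)$ queries if and only if one of the two values is taken on only $o(n)$ weights, one of which is within $o(n)$ of $0$ or of $n$.
\end{corollary}

\section{Monotone Boolean functions}

\begin{theorem}\label{thm:mon}
If $f$ is monotone and non-constant, then $\iso(f)=n-C(f)$. Moreover, $C(f)$ is the size of the largest term or clause in the prime DNF and prime CNF of $f$.
\end{theorem}
\begin{proof}
Let $k$ be this largest size. Every input satisfies a term or falsifies a clause, so $C(f)\le k$. Suppose that $k$ is attained by a term on the variables in $S$; the case of a clause is dual. Setting the other variables to $0$ turns $f$ into $\AND_k$. Hence $\prod_{i\notin S}(1-y_i)$ isolates the indicator vector of $S$. With Lemma~\ref{lem:easy} we get $\iso(f)\le n-k\le n-C(f)\le\iso(f)$.
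\end{proof}

\begin{corollary}
For monotone $f$ the saving lies between $\Omega((n-C(f))/\log^4n)$ and $n-C(f)$. A sequence of monotone functions needs $n-o(n)$ queries if and only if fixing $o(n)$ variables leaves the AND or the OR of all the others.
\end{corollary}

For example, consider connectivity of graphs on $v$ vertices, where $n=\binom v2$. The terms are the spanning trees and the clauses are the cuts, so $C(f)=\lfloor v^2/4\rfloor=(1/2+o(1))n$. Connectivity can therefore be decided exactly with $(1-\Omega(1))n$ queries.

\section{Read-once Boolean functions}

A {\em read-once} function is given by a formula over $\{\wedge,\vee,\neg\}$ that contains each variable exactly once. Deterministic algorithms need all $n$ queries for every such function (see \cite{AGZ14}). Move the negations to the leaves and give each leaf the pair $(1,1)$. For subformulas with pairs $(u_0,u_1)$ and $(v_0,v_1)$, give their conjunction the pair $(\max\{u_0,v_0\},u_1+v_1)$ and their disjunction the pair $(u_0+v_0,\max\{u_1,v_1\})$.

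\begin{theorem}
If $f$ is read-once and the root of its formula has the pair $(k_0,k_1)$, then $\iso(f)=n-\max\{k_0,k_1\}$.
\end{theorem}
\begin{proof}
After negating variables, $f$ is monotone. The two subformulas of a gate have disjoint variables. So, by induction, $k_0$ is the largest size of a prime clause and $k_1$ is the largest size of a prime term. Now apply Theorem~\ref{thm:mon}.
\end{proof}

\begin{corollary}
There is $c'>0$ such that $Q_E(f)\le(1-c')n$ for every complete alternating AND-OR tree $f$ with at least two levels of gates, where the gates of each level have a common fan-in of at least two.
\end{corollary}
\begin{proof}
Here $k_0k_1=n$ and $k_0,k_1\ge2$. Hence $\iso(f)\ge n/2$, and Theorem~\ref{thm:main} applies.
\end{proof}

\section{General $n$-bit Boolean functions}

It remains to prove the two lower bounds on the saving. We pass through an $\ell_2$ version of isolation.

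\begin{definition}
The {\em leverage} $\lambda_b(f)$ is the maximum of $g(x)^2/\sum_{y\sim x}g(y)^2$ over all inputs $x$ and all polynomials $g$ of degree at most $b$ with $g(x)\ne0$.
\end{definition}

The leverage is non-decreasing in $b$ and at least $2^{-n}$. We show that small leverage gives an algorithm (Lemma~\ref{lem:alg}) and that large leverage gives an isolating polynomial (Lemma~\ref{lem:amp}).

\subsection{The dual chain}

\begin{lemma}\label{lem:dual}
If $Q_E(f)>T\ge1$, then there are symmetric matrices $\Gamma_0,\dots,\Gamma_T$ such that
\begin{enumerate}
\item[(a)] $\ip{\mathbf1}{\Gamma_0\mathbf1}>0$;
\item[(b)] $\Gamma_t\preceq Z_i\Gamma_{t+1}Z_i$ for all $0\le t<T$ and $0\le i\le n$;
\item[(c)] $\Gamma_T(x,y)=0$ whenever $x\sim y$. Equivalently, $F\Gamma_TF=-\Gamma_T$.
\end{enumerate}
\end{lemma}
\begin{proof}
The families $X_{t,i}\succeq0$ with $\sum_i\Tr X_{t,i}=2^n$ for every $t$ form a compact convex set. Map such a family to the list consisting of the matrices $\rho_t-\sum_iX_{t,i}$ and the entries $\rho_T(x,y)$ with $x\not\sim y$. This map is affine, and by Lemma~\ref{lem:sdp} its image avoids $0$. A separating hyperplane gives symmetric matrices $\Gamma_t$ that satisfy (c) and
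\[
\Tr(\Gamma_0J)+\sum_{t,i}\Tr\big((Z_i\Gamma_{t+1}Z_i-\Gamma_t)X_{t,i}\big)>0
\]
for every family. Let $m_t$ be the least eigenvalue of any of the matrices $Z_i\Gamma_{t+1}Z_i-\Gamma_t$, $0\le i\le n$. Minimizing over the families gives $\Tr(\Gamma_0J)+2^n\sum_tm_t>0$. Now add $(m_t+\dots+m_{T-1})I$ to $\Gamma_t$ for each $t<T$.
\end{proof}

Suppose that $Q_E(f)>n-s$, where $1\le s<n$, and fix such a chain with $T=n-s$. It may be multiplied by any positive number. Iterating (b), with $i=0$ for unused steps, gives
\begin{equation}\label{eq:iter}
Z_S\Gamma_tZ_S\preceq\Gamma_{t'}\qquad\text{whenever }|S|\le t'-t.
\end{equation}
The vectors $\xi_A=2^{-n/2}Z_{[n]\setminus A}\mathbf1$, for $A\subseteq[n]$, form an orthonormal basis, and $Z_S\xi_A=\xi_{A\triangle S}$. Put
\[
L_a=\operatorname{span}\{\xi_A:|A|\ge a\},\qquad B_a=L_a\Gamma_{n-a}L_a\quad(s\le a\le n).
\]
Thus $L_a$ is the space of polynomials of degree at most $n-a$, and increasing $a$ means going backward in time. By (a) and \eqref{eq:iter}, $\ip{\xi_A}{B_a\xi_A}>0$ for all $|A|\ge a$. Hence
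\begin{equation}\label{eq:postr}
\Tr B_a>0.
\end{equation}

\subsection{Negative eigenvalues persist}

The next lemma says that compressing and decreasing a matrix creates new spectral mass only at the price of new negative eigenvalues. The error term depends only on the mass in the removed subspace.

\begin{lemma}\label{lem:matrix}
Let $H$ be a projector and $R=I-H$. Let $B,B'$ be symmetric with $B'\preceq HBH$. Then $M(B')\preceq8M(B)+E$ for some $E\succeq0$ with
\[
\Tr E\le4\big(N(B')-N(B)\big)+16\Tr\big(R\,M(B)\big).
\]
\end{lemma}
\begin{proof}
Let $G=B'^-+HB^+H$. Clearly $G\succeq B'^-$ and $G\succeq HB^+H$. The hypothesis also gives
\[
B'^+=B'+B'^-\preceq G,\qquad HB^-H=HB^+H-HBH\preceq HB^+H-B'\preceq G.
\]
Put $V=\varphi(G)$ and $\Phi_\pm=\varphi(B^\pm)$, so that $M(B)=\Phi_++\Phi_-$. By (M1)--(M4),
\[
M(B')\preceq2V,\qquad V\succeq H\Phi_\pm H,\qquad\Tr V\le N(B')+P(B).
\]
Let $E_+$ project onto the positive eigenspace of $B$, and let $E_-=I-E_+$. Then $E_\pm\Phi_\pm=\Phi_\pm E_\pm=\Phi_\pm$. Expanding $H=I-R$ gives
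\[
\Tr(E_\pm H\Phi_\pm H)=\Tr\Phi_\pm-2\Tr(R\Phi_\pm)+\Tr(E_\pm R\Phi_\pm R)\ge\Tr\Phi_\pm-2\Tr(R\Phi_\pm).
\]
The matrices $D_\pm=E_\pm(V-H\Phi_\pm H)E_\pm$ are positive semidefinite, and therefore satisfy
\[
0\le\Tr(D_++D_-)\le N(B')-N(B)+2\Tr(R\,M(B)).
\]
Since $V$ and $\Phi_\pm$ are positive semidefinite, we have $V\preceq2(E_+VE_++E_-VE_-)$ and $H\Phi_\pm H\preceq2\Phi_\pm+2R\Phi_\pm R$. Consequently
\[
M(B')\preceq2V\preceq8M(B)+4(D_++D_-)+8\sum_\pm E_\pm R\Phi_\pm RE_\pm .
\]
Let $E$ be the sum of the last two terms. The last one has trace at most $8\Tr(R\,M(B))$.
\end{proof}

We now apply this along the chain. From here on,
\[
\kappa=\binom n{\le s},\qquad m=\lfloor n/200\rfloor.
\]

\begin{lemma}\label{lem:persist}
Suppose that $s<m$ and $N(B_m)\le1/2$. Then for $s<a\le m$,
\[
P(B_a)\le2\kappa\qquad\text{and}\qquad N(B_a)\le2N(B_m)+2^{s-a}\kappa .
\]
\end{lemma}
\begin{proof}
Write $P_a,N_a,M_a$ for $P(B_a),N(B_a),M(B_a)$. By (c), the spectrum of $\Gamma_T$ is symmetric about $0$. The codimension of $L_s$ is at most $\kappa$, so (M4) gives
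\begin{equation}\label{eq:start}
P_s\le P(\Gamma_T)=N(\Gamma_T)\le N_s+\kappa .
\end{equation}
For $s\le a\le m$ we measure the mass of $M_a$ on small sets by
\[
\beta_a=\sum_{|A|\le2m-a}\ip{\xi_A}{M_a\xi_A}\ \ge0 .
\]
All sets in this sum have size at most $n/100$.

Let $s\le a<m$ and $i\in[n]$. Put $H_i=Z_iL_{a+1}Z_i$, which projects onto a subspace of $L_a$. By (b), $Z_iB_{a+1}Z_i\preceq H_iB_aH_i$. The basis vectors $\xi_A$ of $L_a$ that are missing from $H_i$ are those with $i\in A$ and $|A|\in\{a,a+1\}$. Since $M_a$ is supported on $L_a$,
\[
\sum_{i\in[n]}\Tr\big((I-H_i)M_a\big)\le(a+1)\beta_a\le0.01\,n\beta_a .
\]
Lemma~\ref{lem:matrix} therefore gives matrices $E_i\succeq0$ with
\[
Z_iM_{a+1}Z_i\preceq8M_a+E_i,\qquad\sum_{i\in[n]}\Tr E_i\le4n(N_{a+1}-N_a)+0.16\,n\beta_a .
\]
Evaluate the first inequality at $\xi_{A\cup\{i\}}$, and sum over all pairs $(A,i)$ with $|A|\le2m-a-1$ and $i\notin A$. Each $A$ occurs in at least $0.99n$ pairs, and each set $A\cup\{i\}$ arises from at most $0.01n$ pairs. We obtain $0.99\beta_{a+1}\le0.24\beta_a+4(N_{a+1}-N_a)$, and hence
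\[
2\beta_{a+1}\le\beta_a+16(N_{a+1}-N_a).
\]
In terms of $\theta_a=\beta_a-16N_a$, this inequality can be written in two ways:
\begin{equation}\label{eq:rec}
\theta_{a+1}+\beta_{a+1}\le\theta_a,\qquad2\theta_{a+1}+16N_{a+1}\le\theta_a .
\end{equation}
So $\theta_{a+1}\le\theta_a$ and $\theta_{a+1}\le\theta_a/2$. By \eqref{eq:start}, $\theta_s\le P_s+N_s-16N_s\le\kappa-14N_s$. It follows that
\[
-16N_m\le\theta_m\le\theta_a\le2^{s-a}\kappa\qquad(s\le a\le m).
\]
For $a>s$, the second form of \eqref{eq:rec} now gives $16N_a\le\theta_{a-1}-2\theta_a\le2^{s-a+1}\kappa+32N_m$. This proves the bound on $N_a$.

Finally, $14N_s\le\kappa-\theta_s\le\kappa+8$, so $N_s\le\kappa$, and $P_s\le2\kappa$ by \eqref{eq:start}. Since $B_a\preceq L_aB_sL_a$, (M4) gives $P_a\le P_s$.
\end{proof}

\subsection{Small leverage gives an algorithm}

\begin{lemma}\label{lem:alg}
There is an absolute constant $K\ge1$ with the following property. Let $1\le s\le n$ be an integer and $\Lambda=\log(2n/s)$. If $\lambda_{Ks\Lambda}(f)\le2^{-Ks\Lambda^3}$, then $Q_E(f)\le n-s$.
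\end{lemma}
\begin{proof}
The hypothesis implies $Ks\Lambda^3\le n$, and $\Lambda\ge1$. By choosing $K$ large we may therefore assume that $n$ is large and that $s\Lambda^3/n$ is small. Suppose that $Q_E(f)>n-s$, and take the chain above. Note that $\kappa\ge n+1$ and, by \eqref{eq:binom}, $s\le\log\kappa\le2s\Lambda$. Set
\[
a=s+\lceil\log(4\kappa)\rceil,\qquad b=\lceil20\log\kappa\rceil,\qquad r=m-a,\qquad\varepsilon=\frac1{10n},\qquad\eta=\kappa^{-6}.
\]
Then $2a+2\le b\le41s\Lambda$ and $n/300\le r-1<r\le n/200$.

\medskip\noindent{\bf Step 1: Two bounded matrices.}
By \eqref{eq:postr}, $B_m\ne0$. Scale the chain so that $\|B_m\|_1=\varepsilon$, and put $\Psi=\varphi(B_m)$. Since $\varphi(u)=u-u^2/(1+u)$ and $\Tr B_m>0$,
\begin{equation}\label{eq:psi}
\varepsilon/2\le\|\Psi\|_1\le1,\qquad\Tr\Psi\ge-2\varepsilon^2 .
\end{equation}
Lemma~\ref{lem:persist} gives $P(B_a)\le2\kappa$ and $N(B_a)\le2\varepsilon+1/4\le1/3$. Hence $B_a\succeq-I/2$ and $\Tr B_a^-\le1/2$. Put $B=L_bB_aL_b$ and $\Phi=\varphi(B)$. By (M4), the bounds on $P(B_a)$ and $\Tr B_a^-$ hold for $B$ too. Therefore
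\[
-I\preceq\Phi\preceq I,\qquad\|\Phi\|_1\le2\kappa+1\le3\kappa,\qquad\Phi\preceq B.
\]

Let $\Pi$ project onto $L_b^\perp+FL_b^\perp$, and let $Q=I-\Pi$. Then $Q$ commutes with $F$ and projects onto a subspace of $L_b$. So the column $p$ of $Q$ indexed by $x$ lies in $L_b$ and is supported on the class of $x$. By \eqref{eq:iter} and (c),
\[
\ip p{\Phi p}\le\ip p{Bp}=\ip p{\Gamma_{n-a}p}\le\ip p{\Gamma_Tp}=0 .
\]
Thus {\em all diagonal entries of $\Phi_0:=Q\Phi Q$ are non-positive.}

\medskip\noindent{\bf Step 2: Most sets of size $r-1$ or $r$ are good.}
For $|S|\in\{r-1,r\}$ define
\[
\Psi_S=Z_S\Psi Z_S,\qquad H_S=\operatorname{span}\{\xi_A:|A|\ge b,\ |A\triangle S|\ge m\},\qquad R_S=I-H_S.
\]
Call $S$ {\em good} if $\Tr(R_S|\Phi|)\le\eta$ and $\Tr(\Pi|\Psi_S|)\le\eta$. Fix $j\in\{r-1,r\}$ and let $S$ be a uniformly random set of size $j$. We show that $S$ is good with probability at least $1-3\kappa^{-2}$.

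Let $|A|\ge b$. If $|A\triangle S|<m$, then $2|A\cap S|>|A|-a-1\ge|A|/2$. By a union bound over the subsets of $A$ of size $\lceil|A|/4\rceil$, this has probability at most $2^{|A|}200^{-|A|/4}\le2^{-b/2}\le\kappa^{-10}$. Since $\Phi$ is supported on $L_b$,
\begin{equation}\label{eq:good1}
\mathbb E\Tr(R_S|\Phi|)\le\kappa^{-10}\|\Phi\|_1\le3\kappa^{-9}.
\end{equation}

The second condition is where we use the leverage. The range of $\Pi$ is the orthogonal sum, over the two classes, of the spaces of functions $(-1)^{|y|}g(y)$ restricted to a class, with $\deg g<b$. Hence $\Pi(x,x)\le\lambda_b(f)$ for all $x$, and so $|\Pi(x,y)|\le\lambda_b(f)$ for all $x,y$. Also $\operatorname{rank}\Pi\le2\Delta$, where $\Delta=\binom n{\le b}\ge\kappa$.

Let $S'$ contain each element of $[n]$ independently with probability $j/n$. Then $\mathbb E\,Z_{S'}\Pi Z_{S'}$ has the entries
\[
\Pi(x,y)\,(1-2j/n)^{|x\oplus y|},\qquad\text{where }0\le1-2j/n\le2^{-1/150}.
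\]
Split this matrix at the distance $w=\lceil1500\log\Delta\rceil$. The part with $|x\oplus y|>w$ has Frobenius norm at most $\Delta^{-10}\sqrt{2\Delta}\le\kappa^{-9}$. The part with $|x\oplus y|\le w$ has absolute row sums at most $\lambda_b(f)\binom n{\le w}$. Two applications of \eqref{eq:binom} give $w=O(s\Lambda^2)$ and $\log\binom n{\le w}=O(s\Lambda^3)$, with constants independent of $K$. By the hypothesis, the row sums are therefore at most $\kappa^{-9}$ once $K$ is large. So $\mathbb E\,Z_{S'}\Pi Z_{S'}\preceq2\kappa^{-9}I$.

The most likely size of $S'$ is $j$, so $\Pr[|S'|=j]\ge1/(n+1)\ge1/\kappa$. Conditioning on this event gives $\mathbb E\,Z_S\Pi Z_S\preceq2\kappa^{-8}I$, and hence
\begin{equation}\label{eq:good2}
\mathbb E\Tr(\Pi|\Psi_S|)\le2\kappa^{-8}\|\Psi\|_1\le2\kappa^{-8}.
\end{equation}
Markov's inequality, applied to \eqref{eq:good1} and \eqref{eq:good2}, bounds the probability that $S$ is not good by $3\kappa^{-3}+2\kappa^{-2}\le3\kappa^{-2}$.

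\medskip\noindent{\bf Step 3: For good $S$, the matrix $\Psi_S$ is close to $\Phi_0$.}
The subspace $H_S$ is the intersection of $L_b$ with the image of $L_m$ under $Z_S$. Since $|S|\le m-a$, \eqref{eq:iter} gives $H_SZ_SB_mZ_SH_S\preceq H_SBH_S$. By (M2), (M1) and (M2) again,
\[
H_S\Psi_SH_S\preceq\varphi(H_SZ_SB_mZ_SH_S)\preceq\varphi(H_SBH_S)=H_S\Phi H_S+E_S,
\]
where $E_S=H_S\Phi R_S(I-R_S\Phi R_S)^{-1}R_S\Phi H_S\succeq0$. As $S$ is good, $R_S\Phi R_S$ has norm at most $\eta\le1/2$. Therefore $\Tr E_S\le2\Tr(R_S\Phi^2)\le2\eta$.

The matrix $\Psi_S$ is supported on the span of the $\xi_A$ with $|A\triangle S|\ge m$. Hence $H_S\Psi_SH_S=L_b\Psi_SL_b$. Multiplying the last display by $Q$ on both sides, and using $QL_b=Q$, we get $\Psi_S\preceq\Phi_0+D_S$ with
\[
D_S=Q(H_S\Phi H_S-\Phi+E_S)Q+(\Psi_S-Q\Psi_SQ).
\]
By (M5) and the goodness of $S$,
\[
\|D_S\|_1\le2\sqrt{3\kappa\eta}+2\eta+2\sqrt\eta\le8\kappa^{-5/2}\le\varepsilon^2,
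\]
because $\kappa>n$ and $n$ is large. We know that $\Tr\Phi_0\le0$ and $\Tr\Psi_S=\Tr\Psi\ge-2\varepsilon^2$. So the positive semidefinite matrix $\Phi_0+D_S-\Psi_S$ has trace at most $3\varepsilon^2$. Consequently
\begin{equation}\label{eq:close}
\|\Psi_S-\Phi_0\|_1\le4\varepsilon^2\qquad\text{for every good }S.
\end{equation}

\medskip\noindent{\bf Step 4: A contradiction.}
Fix $i\in[n]$. At least half of the sets of size $r-1$ avoid $i$, and at least a $1/300$ fraction of the sets of size $r$ contain $i$. Let $S$ be a random set of size $r-1$ that avoids $i$. By Step~2, the probability that $S$ or $S\cup\{i\}$ is not good is at most $302\cdot3\kappa^{-2}<1$. For a choice where both are good, \eqref{eq:close} gives
\[
\|\Psi-Z_i\Psi Z_i\|_1=\|\Psi_S-\Psi_{S\cup\{i\}}\|_1\le8\varepsilon^2 .
\]
The $n$ maps $X\mapsto(X+Z_iXZ_i)/2$ do not increase the trace norm, and their composition sends $X$ to its diagonal part $\diag X$. Each of them moves $\Psi$ by at most $4\varepsilon^2$. Hence $\|\Psi-\diag\Psi\|_1\le4n\varepsilon^2$.

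The matrices $\Psi$ and $\Psi_S$ have the same diagonal. By \eqref{eq:close} and Step~1, the positive diagonal entries of $\Psi$ sum to at most $4\varepsilon^2$. Since $\Tr\Psi\ge-2\varepsilon^2$, we get $\|\diag\Psi\|_1\le10\varepsilon^2$. With \eqref{eq:psi},
\[
\varepsilon/2\le\|\Psi\|_1\le(4n+10)\varepsilon^2 .
\]
This is false for $\varepsilon=1/(10n)$ and $n>10$.
\end{proof}

\subsection{Large leverage gives an isolating polynomial}

The first bound below uses the hashing idea of Valiant and Vazirani \cite{VV86}, in the polynomial form due to Tarui \cite{Tar93}. The second uses small-error quantum search. By \cite{BCWZ99}, $\OR_n$ can be computed with one-sided error $2^{-u}$ using $O(\sqrt{nu})$ queries, for every $u\ge1$. The rejection probability of that algorithm is a polynomial of degree $O(\sqrt{nu})$ that equals $1$ at the all-zero input and lies in $[0,2^{-u}]$ at all other inputs.

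\begin{lemma}\label{lem:amp}
Let $n\ge2$, $u\ge1$ and $\lambda_b(f)>2^{-u}$. Then
\[
\iso(f)=O(b\log^2n+u\log n)\qquad\text{and}\qquad\iso(f)\le2b+O(\sqrt{nu}).
\]
\end{lemma}
\begin{proof}
Take $x$ and $g$ with $\deg g\le b$, $g(x)=1$ and $\sum_{y\sim x}g(y)^2<2^u$. Negating variables, we may assume that $x$ is the all-zero input. If $h$ is the search polynomial just described, then $g^2h$ isolates $x$. This is the second bound.

For the first, call $y\sim x$ {\em heavy} if $y\ne x$ and $|g(y)|>2^{-u}$. There are fewer than $2^{3u}$ heavy points. Let $\ell=\lceil\log n\rceil$. Choose $j\in[\ell]$ uniformly, let $S$ contain each index independently with probability $2^{-j}$, and consider the affine form $1-\sum_{i\in S}y_i$. If $2^{j-1}\le|y|\le2^j$, it vanishes at $y$ with probability $|y|2^{-j}(1-2^{-j})^{|y|-1}\ge1/8$. So it vanishes at any fixed $y\ne x$ with probability at least $1/(8\ell)$.

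Let $h$ be a product of $\lceil24u\ell\rceil\le25u\ell$ independent forms of this kind. The expected number of heavy points at which $h\ne0$ is less than $2^{3u}\exp(-3u)<1$. Fix $h$ that vanishes at all of them. We have $h(x)=1$, and $|h|\le n^{25u\ell}\le2^{25u\ell^2}$ on the cube. With $q=25\ell^2+1$,
\[
\sum_{y\sim x,\ y\ne x}|g(y)^{q+2}h(y)|\le2^{-uq}\,2^{25u\ell^2}\sum_{y\sim x}g(y)^2<1 .
\]
Thus $g^{q+2}h$ isolates $x$, and its degree is at most $(25\ell^2+3)b+25u\ell$.
\end{proof}

\subsection{The main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The inequality $n-Q_E(f)\le\iso(f)$ is part of Lemma~\ref{lem:easy}. The other two are trivial if $f$ is constant or $\iso(f)=0$, so we exclude these cases.

Let $s=n-Q_E(f)+1$. Then $1\le s\le n$ and $Q_E(f)>n-s$. By Lemma~\ref{lem:alg},
\[
\lambda_{Ks\Lambda}(f)>2^{-Ks\Lambda^3},\qquad\text{where }\Lambda=\log(2n/s)\le2\log n .
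\]
The first bound of Lemma~\ref{lem:amp} gives $\iso(f)=O(s\log^4n)$.

Now write $\sigma=s/n$ and $\delta=\iso(f)/n$. The second bound of Lemma~\ref{lem:amp} gives
\[
\delta=O\big(\sigma\Lambda+\sqrt{\sigma\Lambda^3}\big)=O\big(\sqrt{\sigma\Lambda^3}\big).
\]
As $\sigma\Lambda^3=\sigma\log^3(2/\sigma)=O(\sqrt\sigma)$, we have $\delta^4=O(\sigma)$, and therefore $\Lambda=O(\log(2/\delta))$. Hence $\sigma=\Omega(\delta^2/\log^3(2/\delta))$.

We have proved both bounds with $s=n-Q_E(f)+1$ in place of $n-Q_E(f)$. Since $\iso(f)>0$, the function $f$ is not isomorphic to $\AND_n$, and the theorem of \cite{AGZ14} gives $n-Q_E(f)\ge1$. So $n-Q_E(f)\ge s/2$.
\end{proof}

Combining Theorem~\ref{thm:main} with Lemma~\ref{lem:easy} and $Q_0(f)\le Q_E(f)$ gives the following two corollaries.

\begin{corollary}
For a sequence of $n$-bit functions $f_n$, the conditions $Q_E(f_n)=n-o(n)$, $Q_0(f_n)=n-o(n)$ and $\iso(f_n)=o(n)$ are equivalent.
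\end{corollary}

\begin{corollary}
For every $\delta>0$ there is $\delta'>0$ such that the following holds for all sufficiently large $n$. If one of $C(f)$, $\deg(f)$ and $Q_0(f)$ is at most $(1-\delta)n$, then $Q_E(f)\le(1-\delta')n$.
\end{corollary}

\section{Conclusion}

We have determined, for every total Boolean function and up to a factor $O(\log^4n)$, how many queries an exact quantum algorithm can save. We have also characterized the functions that allow a linear saving. The only obstruction is an input that a polynomial of low degree isolates within its class, and $\AND_n$ is the case of degree zero. For symmetric, monotone and read-once functions the obstruction has an explicit combinatorial form.

The proof has two limitations. It shows that an algorithm exists without describing it, so the algorithm has to be read off from a solution of the program in Lemma~\ref{lem:sdp}. Also, the constant $c$ that it gives is very small. We do not know whether $n-Q_E(f)=\Theta(\iso(f))$ holds without logarithmic factors. Nor do we know the asymptotic value of $Q_E(f)/n$ for graph connectivity or for the balanced two-level AND-OR tree.

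\end{document}
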